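\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fp}{\mathrm{f.p.}\!}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\allowdisplaybreaks

\title[Optimal Riesz energy on closed curves]{Optimal Riesz energy on smooth closed curves: asymptotics to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz energy, Fekete points, closed curves, Euler--Maclaurin summation, Riemann zeta function}

\begin{document}

\begin{abstract}
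Brauchart, Hardin and Saff expanded the optimal Riesz $s$-energy of $N$ points on a circle to all orders in $N$. We obtain an expansion to all orders on smooth simple closed curves in $\R^p$, for every $s>-2$. No further hypothesis is needed if $s\ge1$, or if $p=2$ and $s\ge0$. In the remaining cases we assume that the equilibrium measure has a positive density, and we show that for no $s<1$ can this assumption be omitted. The optimal points are also located to all orders.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $s>-2$ put $k_s(r):=r^{-s}/s$ if $s\ne0$, and $k_0(r):=-\log r$. The \emph{optimal $N$-point Riesz $s$-energy} of a compact set $A\subset\R^p$ is
\[
\cE_s(A,N):=\min_{z_0,\dots,z_{N-1}\in A}\ \sum_{j\ne l}k_s(|z_j-z_l|).
\]
The factor $1/s$ makes this a minimum problem for both signs of $s$.

On a circle, equally spaced points are optimal throughout this range \cite{CK}, and Brauchart, Hardin and Saff \cite{BHS} expanded their energy to all orders. For a circle of length one and $s\neq0,1,3,5,\dots$, their theorem gives
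\begin{equation}\label{circle}
\cE_s(A,N)\sim V_sN^2+\frac2s\sum_{n\ge0}\alpha_n(s)\zeta(s-2n)N^{1+s-2n},
\end{equation}
where $V_s$ is an explicit constant and $\sum\alpha_n(s)u^{2n}=(\sin\pi u/\pi u)^{-s}$. A logarithmic term appears at the excluded values. The proof depends on knowing the optimal points. We extend the result to curves on which they are unknown.

From now on $A\subset\R^p$ is a simple closed regular $C^\infty$ curve, scaled to have length one. Let $\T:=\R/\Z$, let $z:\T\to A$ be an arclength parametrization, and let $\kappa$ be the curvature. We put
\[
K(x,y):=k_s(|z(x)-z(y)|),\qquad \cK f(x):=\fp\int_\T K(x,y)f(y)\,dy .
\]
The finite part is the constant term in the expansion, as $\eps\to0$, of the integral over $|y-x|>\eps$. For $s<1$ it is an ordinary integral.

If $s<1$, a unique probability measure on $\T$, the \emph{equilibrium measure}, minimizes $\iint K\,d\mu\,d\mu$. We write $V_s$ for the minimum and consider the condition
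\begin{equation}\tag{P}
\text{the equilibrium measure has a continuous density $\rho_0>0$.}
\end{equation}
The density is then smooth (Lemma~\ref{lem:op}). For $s\ge1$ we set $\rho_0:=1$.

\begin{thm}[general case]\label{thm:gen}
Let $s>-2$, $s\ne0,1,3,5,\dots$, and assume {\rm(P)} if $s<1$. There are constants $c_{i,n}=c_{i,n}(A,s)$ such that for every $m\ge0$, as $N\to\infty$,
\[
\frac{\cE_s(A,N)}{N^{\max(2,1+s)}}=\sum_{i+n\le m}c_{i,n}N^{-i|s-1|-2n}+O\big(N^{-(m+1)\min(|s-1|,2)}\big).
\]
For $s<1$ one has $c_{0,0}=V_s$, $c_{0,n}=0$ for $n\ge1$, and
\begin{gather*}
c_{1,0}=\frac{2\zeta(s)}s\int\rho_0^{1+s},\qquad
c_{2,0}=-\Big(\frac{(1+s)\zeta(s)}s\Big)^2\int\sigma\,\cK\sigma,\\
c_{1,1}=\frac{\zeta(s-2)}{12}\int\big(\kappa^2\rho_0^{s-1}-(1+s)\rho_0^{s-3}(\rho_0')^2\big),
\end{gather*}
where $\sigma$ is the function of mean zero for which $\cK\sigma-\rho_0^s$ is constant. For $s>1$ one has, with $U:=\cK1$,
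\begin{gather*}
c_{0,0}=\frac{2\zeta(s)}s,\qquad c_{1,0}=\int U,\qquad c_{0,1}=\frac{\zeta(s-2)}{12}\int\kappa^2,\\
c_{2,0}=-\frac1{(1+s)\zeta(s)}\int(U-c_{1,0})^2 .
\end{gather*}
\end{thm}

\begin{thm}[exceptional cases]\label{thm:exc}
There are constants $c_{i,n}=c_{i,n}(A,s)$ such that the following hold for every $m\ge1$.
\begin{itemize}
\item[(a)] If $s=0$ and {\rm(P)} holds, then
\[
\cE_0(A,N)=V_0N^2-N\log N+\sum_{i=1}^mc_{i,0}N^{2-i}+O(N^{1-m}).
\]
\item[(b)] If $s=1$, then
\[
N^{-2}\cE_1(A,N)=2\log N+\sum_{i=1}^mc_{i,0}(\log N)^{1-i}+O\big((\log N)^{-m}\big).
\]
\item[(c)] If $s=3,5,\dots$, then
\[
\frac{\cE_s(A,N)}{N^{1+s}}=\sum_{i+n\le m}c_{i,n}\Big(\frac{\log N}{N^{s-1}}\Big)^iN^{-2n}+O\Big(\Big(\frac{\log N}{N^2}\Big)^{m+1}\Big).
\]
\end{itemize}
\end{thm}

To treat all cases together we put $\Lambda_N:=N^{\max(2,1+s)}$ and $\eta_N:=N^{-|s-1|}$, with two exceptions. For $s=1$ we put $\Lambda_N:=N^2\log N$ and $\eta_N:=1/\log N$. For $s=3,5,\dots$ we put $\eta_N:=N^{1-s}\log N$. In all cases $\omega_N:=\max(\eta_N,N^{-2})$. Configurations are labelled by real numbers $x_0\le\dots\le x_{N-1}\le x_N:=x_0+1$.

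\begin{thm}[optimal points]\label{thm:pts}
Let $s>-2$, and assume {\rm(P)} if $s<1$. There are functions $\rho_{i,n}\in C^\infty(\T)$, with $\rho_{0,0}=\rho_0$ and all others of mean zero, having the following property. Fix $m\ge0$ and set
\begin{equation}\label{rhom}
\rho_N^{(m)}:=\sum_{i+n\le m}\rho_{i,n}\,\eta_N^iN^{-2n}.
\end{equation}
Then for every optimal $N$-point configuration there is $\theta\in\R$ with
\[
\max_j\Big|\int_0^{x_j}\rho_N^{(m)}-\theta-\frac jN\Big|\le C(A,s,m)\,\omega_N^{m+1}.
\]
Moreover, $N\rho_0(x_j)(x_{j+1}-x_j)\to1$ uniformly in $j$ as $N\to\infty$.
\end{thm}

The next result shows the role of (P).

\begin{prop}\label{prop:P}
{\rm(a)} If $p=2$ and $0\le s<1$, then {\rm(P)} holds for every $A$.

{\rm(b)} For every $s\in(-2,1)$ there is a smooth simple closed curve $A$ in some $\R^p$ for which $\cE_s(A,N)-V_sN^2$ is not, up to $o(1)$, a finite linear combination of terms $N^a(\log N)^i$ with $a<2$.
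\end{prop}

Thus the theorems are unconditional for plane curves when $s\ge0$ and for all curves when $s\ge1$. For each $s<1$ the energy expansion is false without some hypothesis. The examples in (b) are of high dimension, and we do not determine the asymptotics when (P) fails.

\begin{rmk}
All coefficients come from a recursion (Section~\ref{sec:formal}). On a circle every correction $\rho_{i,n}$ vanishes and Theorem~\ref{thm:gen} reduces to \eqref{circle}. The terms with $i\ge2$ have no counterpart there. They come from the displacement of the points away from the quantiles of $\rho_0$. For instance, when $0<s<1$ the term $c_{2,0}N^{2s}$ is strictly negative unless $\rho_0$ is constant.
\end{rmk}

The closest earlier results are the following. Brauchart \cite{Br} gave exact formulas on the circle for even $s$. For rectifiable curves and $s\ge1$, Mart\'inez-Finkelshtein, Maymeskul, Rakhmanov and Saff \cite{MMRS} found the leading term and the limit distribution. Borodachov \cite{Bor} found the second term on smooth closed curves for $s\ge1$, and the asymptotic minimal distance for $s\ge2$. For $s=0$ and analytic plane curves, Pommerenke \cite{Pom} obtained the expansion up to $o(1)$; see \cite{JV} for a modern account. These authors need less smoothness than we do, except in the last case. The second term for $0<s<1$ is singled out in \cite{BHS} as poorly understood, and for $-2<s<1$, $s\neq 0$, we know of no earlier determination of it on general curves. Its counterpart in flat space with an external field is treated by Petrache and Serfaty \cite{PS}. Beltr\'an, Giannitsi, Hardin and Matzke \cite{BGHM} recently found its order of magnitude on homogeneous submanifolds, and an upper bound on general ones.

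Section~\ref{sec:prelim} collects facts about $\cK$ and about singular Riemann sums. In Section~\ref{sec:series} we construct configurations that are critical to any prescribed order. Section~\ref{sec:stab} shows that every global minimizer is close to one of them. The theorems are proved in Section~\ref{sec:proofs}, and Proposition~\ref{prop:P} in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $\ip{k}:=\max(1,|k|)$, $H^r$ for the Sobolev spaces on $\T$, and $C_0^\infty$ for the smooth functions of mean zero. The norm $\|\cdot\|$ on $\R^N$ is Euclidean. Positive constants $c,C$ never depend on $N$ or on the configuration, and $N$ is always large.

\subsection{The operator $\cK$}
For small $u$ we have $|z(x+u)-z(x)|^2=u^2(1-u^2G(x,u))$, with $G$ smooth and $G(x,0)=\kappa(x)^2/12$. Hence
\begin{equation}\label{kernel}
K(x,x+u)=k_s(|u|)+|u|^{2-s}R(x,u),\qquad R(x,0)=\kappa(x)^2/24,
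\end{equation}
with $R$ smooth. In particular $\cK$ is symmetric and continuous on $C^\infty(\T)$.

We use two classical facts for $-2<s<1$ \cite[Chapter 4]{Book}. First, $\iint K\,d\nu\,d\nu>0$ for every nonzero signed measure $\nu$ of mass zero and finite energy. Second, the normalized counting measures of optimal configurations converge weakly to the equilibrium measure. For $s=1$ they converge weakly to arclength \cite{MMRS}.

For $-2<s<1$ let
\[
b_s:=2(2\pi)^{s-1}\Gamma(1-s)\frac{\sin(\pi s/2)}s>0,\qquad b_0:=\frac12 .
\]
Let $B$ be the Fourier multiplier $b_s\ip{k}^{s-1}$. Then $\|f\|_B^2:=\ip{Bf,f}$ defines a norm on $H^{(s-1)/2}$.

\begin{lem}\label{lem:op}
Let $-2<s<1$.
\begin{itemize}
\item[(a)] $\cK-B$ is a pseudodifferential operator of order $s-3$.
\item[(b)] $\ip{\cK f,f}\ge c\|f\|_B^2$ for all $f\in H^{(s-1)/2}$ with $\hat f(0)=0$.
\item[(c)] The map $f\mapsto(\cK f)'$ is a bijection of $C_0^\infty$.
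\item[(d)] Exactly one smooth function of integral one has constant potential. If {\rm(P)} holds, this function is $\rho_0$, and $\cK\rho_0=V_s$.
\end{itemize}
\end{lem}

\begin{proof}
Away from the origin, the Fourier transform of $k_s(|u|)$ is $b_s|\xi|^{s-1}$. After a cut-off, the second term in \eqref{kernel} has a symbol of order $s-3$. This gives (a).

By density, $\ip{\cK f,f}\ge0$ when $\hat f(0)=0$. By (a), this form differs from $\|f\|_B^2$ by a compact form. If (b) failed, there would therefore be $f\ne0$ with $\hat f(0)=0$ and $\cK f$ constant. Elliptic regularity makes $f$ smooth, which contradicts strict positivity.

Part (c) follows from (b), the Lax--Milgram lemma and elliptic regularity, and it gives the first assertion of (d). Under (P) the potential $\cK\rho_0$ is continuous and $\rho_0$ can be varied in both directions, so $\cK\rho_0=V_s$. The second assertion now follows from (b).
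\end{proof}

\subsection{Euler--Maclaurin summation with a singularity}
The next lemma is a form of Navot's formula \cite{Navot}. Put $\zeta_N(a):=\zeta(a)$ for $a\ne1$, and $\zeta_N(1):=\log N+\gamma$, where $\gamma$ is Euler's constant.

\begin{lem}\label{lem:EM}
Let $f$ be smooth on $\T\setminus\{0\}$. Suppose that $f(\tau)+f(-\tau)=2|\tau|^{-s}g(\tau)$ near $0$, where $g$ is smooth with Taylor series $\sum g_n\tau^{2n}$. Then
\[
\frac1N\sum_{k=1}^{N-1}f\Big(\frac kN\Big)\sim\fp\int_\T f+2\sum_{n\ge0}\zeta_N(s-2n)\,g_nN^{s-1-2n}.
\]
If instead $f(\tau)=-\log|\tau|+g(\tau)$ near $0$, with $g$ smooth, then the left side equals $\int f-(\log(2\pi N)+g(0))/N+O(N^{-\infty})$. Each remainder is controlled by finitely many derivatives of $g$, and of $f$ away from $0$.
\end{lem}

\begin{proof}
We may assume that $f$ is even. Let $\chi$ be an even smooth cut-off equal to $1$ near $0$. Given $r$, the function $f-\sum_{n<m}g_n|\tau|^{2n-s}\chi$ is of class $C^r$ and vanishes at $0$ when $m$ is large. Its Riemann sum differs from its integral by $O(N^{-r})$.

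It remains to treat $|\tau|^{-a}\chi$. The Mellin transform $\tilde\chi(w)=\int_0^\infty\chi\,\tau^{w-1}d\tau$ continues meromorphically and decays rapidly on vertical lines. Its only pole is a simple one at $0$, of residue $1$. Mellin inversion and a shift of contour give
\begin{align*}
\sum_{k\ge1}(k/N)^{-a}\chi(k/N)&=\frac1{2\pi i}\int\zeta(w+a)N^{w+a}\tilde\chi(w)\,dw\\
&=\zeta_N(a)N^a+N\,\fp\int_0^\infty\tau^{-a}\chi\,d\tau+O(N^{-\infty}).
\end{align*}
Differentiating at $a=0$ gives the logarithmic case, since $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\log2\pi$.
\end{proof}

\section{Series expansions for quantile configurations}\label{sec:series}

\subsection{Potential and force}
For $x\in\R^N$ let $E(x):=\sum_{j\ne l}K(x_j,x_l)$. By a \emph{density} we mean a smooth positive function $\rho$ on $\T$ of integral one. Define $\varphi=\varphi_\rho:\R\to\R$ by $\int_0^{\varphi(t)}\rho=t$, and let
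\[
y(\rho,\theta):=\big(\varphi(\theta+j/N)\big)_{j=0}^{N-1}.
\]
For $x=\varphi(t)$ put
\begin{align*}
\Phi_N[\rho](x)&:=\frac1N\sum_{k=1}^{N-1}K\big(x,\varphi(t+k/N)\big),\\
F_N[\rho](x)&:=\frac1N\sum_{k=1}^{N-1}\partial_1K\big(x,\varphi(t+k/N)\big).
\end{align*}
Then, with $y=y(\rho,\theta)$,
\begin{equation}\label{force}
\partial_jE(y)=2NF_N[\rho](y_j),\qquad\int_\T F_N[\rho]\,dx=0 .
\end{equation}
For the second identity, integrate $\frac d{dt}\sum_kK(\varphi(t),\varphi(t+k/N))$ over a period and use the symmetry of $K$.

A \emph{local expression} is a map $\rho\mapsto Q(x,\rho,\rho',\dots,\rho^{(d)})$ with $Q$ smooth on $\T\times(0,\infty)\times\R^d$.

\begin{lem}\label{lem:exp}
There are local expressions $p_n,q_n,p_*,q_*$ such that
\begin{align*}
\Phi_N[\rho]&\sim\cK\rho+p_*[\rho]\log N+\sum_{n\ge0}p_n[\rho]N^{s-1-2n}\qquad(s\ne0),\\
F_N[\rho]&\sim(\cK\rho)'+q_*[\rho]\log N+\sum_{n\ge0}q_n[\rho]N^{s-1-2n}.
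\end{align*}
The expansions hold in $C^\infty(\T)$, uniformly for $\rho$ and $1/\rho$ bounded in $C^\infty(\T)$. Here $p_*=q_*=0$ unless $s$ is an odd positive integer. Furthermore:
\begin{itemize}
\item[(i)] $q_0=(1+s)\zeta(s)\rho^{s-1}\rho'$ for $s\ne1$, and $p_0=2\zeta(s)\rho^s/s$ for $s\ne0,1$.
\item[(ii)] For $s=0$ one has $\Phi_N[\rho]=\cK\rho-N^{-1}\log(2\pi N\rho)+O(N^{-\infty})$, and $q_n=0$ for $n\ge1$.
\item[(iii)] For $s=1$ one has $p_*=2\rho$ and $q_*=2\rho'$, and $q_0$ involves only $\rho$ and $\rho'$.
\end{itemize}
Finally, uniformly in $\theta$,
\begin{equation}\label{avg}
E(y(\rho,\theta))=N^2\int_\T\Phi_N[\rho]\,\rho\,dx+O(N^{-\infty}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{kernel}, $\partial_1K(x,x+u)=\sgn(u)|u|^{-s-1}(1+u^2R_1(x,u))$ with $R_1$ smooth. So Lemma~\ref{lem:EM} applies to $K(x,\varphi(t+\tau))$ and $\partial_1K(x,\varphi(t+\tau))$ as functions of $\tau$, and to their derivatives in $t$. The coefficients $g_n$ are local expressions, because the derivatives of $\varphi$ at $t$ are. Using $\varphi'=1/\rho$ and $\varphi''=-\rho'/\rho^3$, we find $g_0=\rho^s/s$ for the first function if $s\neq0$, and $g_0=\frac12(1+s)\rho^{s-1}\rho'$ for the second.

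We must compare the finite parts in $\tau$ with $\cK\rho$ and $(\cK\rho)'$. There is nothing to do for the first function when $s<1$. Otherwise the integrand has a primitive whose expansion at $0$ is $|\tau|^{-s}$ times a power series, plus a multiple of $(\sgn\tau)^s\log|\tau|$ if $s$ is a non-negative integer. This form is preserved on passing to the variable $u=\varphi(t+\tau)-x$. Changing the cut-off from $|\tau|>\eps$ to $|u|>\eps$ alters the finite part by the constant term in the difference of the values of this primitive at $u=\pm\eps$. That difference involves only the powers $\eps^{2n+1-s}$, together with $\log\eps$ for odd $s$. So the alteration is zero unless $s$ is an odd positive integer, and then it is a local expression.

The same is true of the constant term of
\[
K(x,x+\eps)\rho(x+\eps)-K(x,x-\eps)\rho(x-\eps),
\]
which is the difference between $\fp\int\partial_1K(x,y)\rho(y)\,dy$ and $(\cK\rho)'(x)$. For $s=1$ the singularity has order at most two, so these constant terms involve only $\rho$ and $\rho'$.

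Finally, $E(y)=N\sum_j\Phi_N[\rho](y_j)$. All derivatives of $\Phi_N[\rho]\circ\varphi$ are bounded by multiples of one fixed power of $N$, so the trapezoidal rule gives \eqref{avg}.
\end{proof}

\subsection{Configurations that are critical to high order}\label{sec:formal}
From here to the end of Section~\ref{sec:proofs} we assume (P) if $s<1$. Write $\epsilon_N:=(\eta_N,N^{-2})$, and let $\alpha=(i,n)$ denote multi-indices.

\begin{lem}\label{lem:formal}
There are functions $\rho_\alpha\in C_0^\infty$ $(\alpha\ne0)$ and constants $c_\alpha$ such that, for every $m$, the densities \eqref{rhom} satisfy
\begin{align*}
\|F_N[\rho_N^{(m)}]\|_\infty&=O\big(\Lambda_NN^{-2}\omega_N^{m+1}\big),\\
E\big(y(\rho_N^{(m)},\theta)\big)&=\Lambda_N\Big(\sum_{|\alpha|\le m}c_\alpha\epsilon_N^\alpha+O(\omega_N^{m+1})\Big),
\end{align*}
uniformly in $\theta$. For $s=0$ the term $-N\log N$ is to be added in the second formula.
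\end{lem}

\begin{proof}
Lemma~\ref{lem:exp} gives $N^2\Lambda_N^{-1}F_N[\rho]\sim\sum\epsilon_N^\alpha f_\alpha[\rho]$, where the $f_\alpha$ not listed below are zero:
\[
\begin{array}{ll}
s<1:&f_{0,0}=(\cK\rho)',\quad f_{1,n}=q_n;\\
s=1:&f_{0,0}=2\rho',\quad f_{1,n}=q_n+\delta_{n,0}(\cK\rho)';\\
s=3,5,\dots:&f_{0,n}=q_n+\delta_{2n,s-1}(\cK\rho)',\quad f_{1,0}=q_*;\\
\text{other }s>1:&f_{0,n}=q_n,\quad f_{1,0}=(\cK\rho)'.
\end{array}
\]
In each line the monomials $\epsilon_N^\alpha$ that occur have distinct orders of magnitude. By \eqref{force}, every $f_\alpha[\rho]$ therefore has mean zero, for every density $\rho$.

We have $f_{0,0}[\rho_0]=0$. The linearization $L$ of $f_{0,0}$ at $\rho_0$ is $f\mapsto(\cK f)'$ for $s<1$, and a positive multiple of $f\mapsto f'$ for $s\ge1$. In both cases it is a bijection of $C_0^\infty$.

Regard $\epsilon$ as a pair of independent variables and substitute $\rho=\rho_0+\sum_{\alpha\ne0}\rho_\alpha\epsilon^\alpha$ into $\sum\epsilon^\alpha f_\alpha[\rho]$. The coefficient of $\epsilon^\alpha$ is $L\rho_\alpha$ plus an element of $C_0^\infty$ determined by the $\rho_{\alpha'}$ with $|\alpha'|<|\alpha|$. Setting it equal to zero defines $\rho_\alpha$ recursively. Taylor's theorem and the uniformity in Lemma~\ref{lem:exp} give the first estimate.

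Substituting the same series into the expansion of $N^2\Lambda_N^{-1}\int\Phi_N[\rho]\rho$ defines the $c_\alpha$. The second estimate then follows from \eqref{avg}.
\end{proof}

For $s=1$ these errors are only powers of $1/\log N$, which is too coarse to locate individual gaps. For that purpose we use the following variant.

\begin{lem}\label{lem:s1}
Let $s=1$ and $m\ge1$. There are densities $\rho_N\to1$ in $C^\infty(\T)$ with $\|F_N[\rho_N]\|_\infty=O(N^{-2m})$.
\end{lem}

\begin{proof}
Write $F_N[\rho]=2\rho'\log N+G_N[\rho]+O(N^{-2m})$, where
\[
G_N[\rho]:=(\cK\rho)'+\sum_{n<m}N^{-2n}q_n[\rho].
\]
Let $d\ge2$ bound the number of derivatives in these $q_n$, and let $\Pi$ be the projection onto the frequencies $0<|k|\le N^{1/d}$. For an integer $r\ge d+2$ consider the map
\[
g\mapsto-(2\log N)^{-1}\partial^{-1}\Pi\,G_N[1+g]
\]
on the set of real $g=\Pi g$ with $\|g\|_{H^r}\le\frac14$.

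By \eqref{kernel}, $\cK$ is the multiplier $-2\log\ip{k}$ plus an operator bounded on $H^r$. So $\|\Pi\cK\Pi\|_{H^r\to H^r}\le\log N+C_r$. Since $q_0$ has order one, $\partial^{-1}\Pi q_0$ has Lipschitz constant at most $C_r$. For $n\ge1$, Moser's estimates for products and compositions, together with $\|g\|_{H^{r+d}}\le N\|g\|_{H^r}$, bound the Lipschitz constant of $q_n$ by $C_rN$.

The map thus has Lipschitz constant at most $\frac12+o(1)$, and it moves $0$ by $O(1/\log N)$. It has a unique fixed point $g_N$, and $\|g_N\|_{H^r}=O(1/\log N)$. The balls are nested, so $g_N$ does not depend on $r$ once $N\ge N_r$.

Put $\rho_N:=1+g_N$. Then $F_N[\rho_N]=(I-\Pi)G_N[\rho_N]+O(N^{-2m})$. The first term is $O(N^{-\infty})$, because $G_N[\rho_N]$ has mean zero and is bounded in $C^\infty(\T)$.
\end{proof}

\section{Convexity near the optimal configurations}\label{sec:stab}

Put $\beta:=\max(0,-1-s)$.

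\begin{prop}\label{prop:stab}
Let $\rho_N$ be densities converging to $\rho_0$ in $C^\infty(\T)$. If $s\le-1$, assume also that $\|\rho_N-\rho_0\|_\infty=O(N^{-2})$. Put $\delta_N:=\|F_N[\rho_N]\|_\infty$. For all large $N$ and every optimal configuration $x$ there is $\theta$ such that $y=y(\rho_N,\theta)$ satisfies
\[
\|x-y\|\le CN^{1/2+\beta}\delta_N,\qquad0\le E(y)-E(x)\le CN^{2+\beta}\delta_N^2 .
\]
\end{prop}

We work in the coordinate $x$ if $s>-1$, and in the coordinate $t=\varphi_{\rho_0}^{-1}(x)$ if $s\le-1$. Let $u\in\R^N$ be the displacement from $y$ to $x$ in this coordinate. The sum $\sum u_j$ is a continuous decreasing function of $\theta$ onto $\R$, and we choose $\theta$ so that $\sum u_j=0$. Let $e(\tau)$, $0\le\tau\le1$, be the energy along the straight segment from $y$ to $x$. The points stay strictly ordered for $\tau<1$, so $e$ is smooth on $[0,1)$ and continuous on $[0,1]$. We shall prove that
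\begin{equation}\label{convex}
e''(\tau)\ge cN^{1-\beta}\|u\|^2,\qquad0\le\tau<1 .
\end{equation}
This implies the proposition. Indeed, \eqref{force} gives $|e'(0)|\le CN^{3/2}\delta_N\|u\|$, and so
\[
0\ge e(1)-e(0)\ge-CN^{3/2}\delta_N\|u\|+\tfrac c2N^{1-\beta}\|u\|^2 .
\]

For $s>-1$ we use the convexity of $k_s$, as is classical on the circle. Let $d$ be the distance from $x$ to $y$ in $\T$, and put $Q(x,y;a,b):=\partial_\tau^2K(x+\tau a,y+\tau b)|_{\tau=0}$. The first term in \eqref{kernel} contributes $(1+s)d^{-s-2}(a-b)^2$ to $Q$. The second contributes $O(d^{-s}(a-b)^2+d^{2-s}a^2)$. Hence, for $s>-1$ and all $x\ne y$,
\begin{equation}\label{pair}
\frac{c(a-b)^2}{d^{s+2}}-Cd^{2-s}(a^2+b^2)\le Q\le\frac{C(a-b)^2}{d^{s+2}}+Cd^{2-s}(a^2+b^2).
\end{equation}

\subsection{The range $s>1$}
We first show that all gaps of $x$ lie between $c/N$ and $C/N$; the lower bound is a standard argument, see \cite{Book}. By optimality, $x_j$ minimizes $W_j:=\sum_{l\ne j}K(\cdot,x_l)$. The set of points at distance at least $1/(4N)$ from every $x_l$ has measure at least $\frac12$. Averaging over it gives $W_j(x_j)\le CN^s$, which yields the lower bound. Some $x_j$ has a neighbour within $1/N$, and for this index $W_j(x_j)\ge cN^s$. At the midpoint of a gap of length $\lambda/N$ with $\lambda\ge1$, separation gives $W_j\le CN^s\lambda^{1-s}$. Hence $\lambda\le C$.

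The same two-sided bounds hold for $y$, and therefore along the segment. By \eqref{pair} and the discrete Poincar\'e inequality,
\[
e''\ge cN^{s+2}\sum_j(u_{j+1}-u_j)^2-C(N+N^{s-1})\|u\|^2\ge c'N^s\|u\|^2 .
\]
This proves \eqref{convex}.

\subsection{The range $-1<s\le1$}
Let $\chi$ be continuous and non-decreasing, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For $v\in L^2(\T)$ define
\[
Q_\delta(v):=\iint\chi(d/\delta)\,Q\big(x,y;v(x),v(y)\big)\rho_0(x)\rho_0(y)\,dx\,dy .
\]

\begin{lem}\label{lem:trunc}
There is $c_1>0$ such that $Q_\delta(v)\ge c_1\|v\|_2^2$ for all small $\delta$ and all $v$ with $\int v\rho_0=0$.
\end{lem}

\begin{proof}
Otherwise there are $\delta_n\to0$ and unit vectors $v_n\rightharpoonup v$ with $\int v_n\rho_0=0$ and $\limsup Q_{\delta_n}(v_n)\le0$. For fixed $\delta$ and large $n$, \eqref{pair} gives $Q_\delta(v_n)\le Q_{\delta_n}(v_n)+C\delta$.

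The form $Q_\delta(v)$ is the sum of $\int D_\delta v^2$ and a compact form, where $D_\delta$ is a continuous function. By \eqref{pair} with $b=0$, we have $\min D_\delta\to\infty$ as $\delta\to0$. Weak convergence yields
\[
Q_\delta(v)+(1-\|v\|_2^2)\min D_\delta\le C\delta .
\]
Since $Q_\delta(v)\ge-C$, it follows that $\|v\|_2=1$. Let $Q_0$ be the form without cut-off. By \eqref{pair} and monotone convergence,
\[
\iint\frac{(v(x)-v(y))^2}{d^{s+2}}\,dx\,dy<\infty,\qquad Q_0(v)\le0 .
\]

If $s=1$, Parseval's formula shows that this integral is finite only for constant $v$. This contradicts $\int v\rho_0=0$ and $\|v\|_2=1$.

If $s<1$, then $v\in H^{(1+s)/2}$, and $Q_0$ is continuous on this space by \eqref{pair}. For smooth $v$, the number $Q_0(v)$ is the second derivative at $\tau=0$ of the energy of the image of $\rho_0\,dx$ under $x\mapsto x+\tau v(x)$. That image has density $\rho_0-\tau(\rho_0v)'+O(\tau^2)$ and mass one, and $\cK\rho_0$ is constant. Hence
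\[
Q_0(v)=2\ip{\cK(\rho_0v)',(\rho_0v)'},
\]
and this identity extends to $H^{(1+s)/2}$ by density. By Lemma~\ref{lem:op}(b), $\rho_0v$ is constant, and so it is zero. This is again a contradiction.
\end{proof}

The counting measures of optimal configurations converge weakly to $\rho_0\,dx$, and $\rho_0>0$. So their quantiles converge uniformly. Together with $\sum u_j=0$, this shows that the $j$th point of every configuration on the segment is within $o(1)$ of $\varphi_{\rho_0}(\theta+j/N)$, uniformly in $j$.

Let $v$ equal $u_j$ on the image of $[\theta+\frac jN,\theta+\frac{j+1}N)$ under $\varphi_{\rho_0}$. Then $\int v\rho_0=0$ and $\int v^2\rho_0=\|u\|^2/N$. Split each term of $e''$ with the weights $\chi(d/\delta)$ and $1-\chi(d/\delta)$. The coefficients of the first part are uniformly continuous on $\T^2$, and \eqref{pair} bounds the second part from below. We obtain
\[
e''\ge N^2Q_\delta(v)-(C\delta+o(1))N\|u\|^2 .
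\]
Fixing $\delta$ small and applying Lemma~\ref{lem:trunc} proves \eqref{convex}.

\subsection{The range $-2<s\le-1$}
Here $k_s$ is not strictly convex, and for $s<-1$ it is concave. We use instead a weighted and stable version of the linear programming bound of \cite{CK}. The auxiliary function comes from band-limited interpolation at the integers, as in the Beurling--Selberg problem (see \cite{CLV}). Put $\sinc u:=\sin(\pi u)/(\pi u)$ and $\hat P(\xi):=\int P(u)e^{-2\pi iu\xi}du$.

\begin{lem}\label{lem:LP}
There is an even continuous function $P_s$ on $\R$ such that, with $h_s(\xi):=b_s|\xi|^{s-1}-\hat P_s(\xi)$ for $\xi\neq0$,
\[
P_s(u)\asymp\frac{\sinc^2u}{1+u^2},\qquad h_s(\xi)\asymp|\xi|^{s-1}(1-|\xi|)_+^3,\qquad P_s(0)-\hat P_s(0)=\frac{2\zeta(s)}s .
\]
\end{lem}

\begin{proof}
Choose $C_s>0$ with $\pi C_s\int_0^\infty\tau^{-s}e^{-2\pi\tau|\xi|}d\tau=b_s|\xi|^{s-1}$, and set
\[
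P_s(u):=C_s\int_0^\infty\Big(\frac{\pi\tau}{\sinh\pi\tau}\Big)^2\frac{\sinc^2u}{u^2+\tau^2}\,\tau^{1-s}\,d\tau .
\]
The first assertion is immediate. The transform of $\sinc^2u/(u^2+\tau^2)$ is $\frac\pi\tau\int(1-|v|)_+e^{-2\pi\tau|\xi-v|}dv$, while $\int(1-|v|)_+e^{2\pi\tau v}dv=(\sinh\pi\tau/\pi\tau)^2$. Hence $h_s(\xi)=0$ for $\xi\ge1$, and for $0<\xi<1$
\[
h_s(\xi)=2\pi C_s\int_0^\infty\tau^{-s}\Big(\frac{\pi\tau}{\sinh\pi\tau}\Big)^2\int_\xi^1(1-v)\sinh\big(2\pi\tau(v-\xi)\big)\,dv\,d\tau>0 .
\]
For $0\le r\le\frac12$ we have $2\pi\tau r\le\sinh(2\pi\tau r)\le2r\sinh\pi\tau$. This gives the second assertion for $\frac12\le\xi<1$. For $0<\xi\le\frac12$ it follows from positivity, continuity and the boundedness of $\hat P_s$.

Poisson summation gives $P_s(0)=\hat P_s(0)+2b_s\zeta(1-s)$. The functional equation of $\zeta$ says that $b_s\zeta(1-s)=\zeta(s)/s$.
\end{proof}

Let $\tilde K$ and $\tilde E$ denote $K$ and $E$ in the coordinate $t$. Put $\ell(\theta):=(\theta+j/N)_j$ and
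\[
E_N^0:=V_sN^2+\frac{2\zeta(s)}sN^{1+s}\int\rho_0^{1+s}dx .
\]
By Lemma~\ref{lem:exp},
\begin{equation}\label{lattice}
\tilde E(\ell(\theta))=E_N^0+O(N^{s-1}).
\end{equation}

\begin{lem}\label{lem:global}
If $t=\ell(\theta)+v$ is an ordered configuration and $\sum v_j=0$, then
\[
\tilde E(t)\ge E_N^0+cN^{s+2}\|v\|^2-CN^{s-1}.
\]
\end{lem}

\begin{proof}
Let $\nu:=\sum\delta_{t_j}-N\,dt$, $w:=(\varphi_{\rho_0}')^{-s/2}$ and $f:=w\nu$. Note that $\int w^2dt=\int\rho_0^{1+s}dx$. The kernel $\tilde K$ vanishes on the diagonal and $\int\tilde K(t,t')\,dt'=V_s$. Therefore $\tilde E(t)=V_sN^2+\iint\tilde K\,d\nu\,d\nu$.

\emph{Step 1: reduction to a convolution kernel.} Near the diagonal, $\tilde K(t,t')/(w(t)w(t'))$ is $k_s(|t-t'|)$ times a smooth symmetric function equal to $1$ on the diagonal. That function is $1+O((t-t')^2)$. As in Lemma~\ref{lem:op}(a), the operator with this kernel differs from $B$ by an operator of order $s-3$. By Lemma~\ref{lem:op}(b), its quadratic form is coercive on the hyperplane $\ip{g,1/w}=0$, which contains $f$. Adding a large multiple of $\ip{g,1/w}^2$, we obtain a form
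\[
q(g)=\|g\|_B^2+\ip{Sg,g}\ge2c_0\|g\|_B^2\qquad(g\in H^{(s-1)/2}),
\]
with $S$ symmetric of order $s-3$, $c_0>0$, and $q(f)=\tilde E(t)-V_sN^2$.

Fix $\delta>0$ so small that $N^{s-1}\hat P_s(0)\le c_0b_s\ip{k}^{s-1}$ for $|k|\le\delta N$. Split $f=f_1+f_2$ into the frequencies $|k|\le\delta N$ and $|k|>\delta N$. Then
\[
q(f)=q(f_1)+\|f_2\|_B^2+\ip{S(2f_1+f_2),f_2}.
\]
The last term is $O(N^{-2}\|f\|_B^2)=O(N^{-2}q(f))$. Hence
\[
(1+CN^{-2})q(f)\ge2c_0\|f_1\|_B^2+\|f_2\|_B^2 .
\]
Put $P_{s,N}(t):=N^s\sum_{n\in\Z}P_s(N(t+n))$. Its Fourier coefficients are $N^{s-1}\hat P_s(k/N)$, and $\hat P_s\le\hat P_s(0)$. By the choice of $\delta$ and Lemma~\ref{lem:LP},
\begin{equation}\label{step1}
(1+CN^{-2})q(f)\ge\iint P_{s,N}(t-t')\,df(t)\,df(t')+cY,
\end{equation}
where
\[
Y:=\sum_k\ip{k}^{s-1}(1-|k|/N)_+^3|\hat f(k)|^2 .
\]

\emph{Step 2: the main term.} Since $P_s$ is even with finite second moment, $P_{s,N}*w=N^{s-1}\hat P_s(0)w+O(N^{s-3})$. Also $P_{s,N}(0)=N^sP_s(0)$. With $w_j:=w(t_j)$, the double integral in \eqref{step1} therefore equals
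\begin{multline*}
\sum_{j\ne l}w_jw_lP_{s,N}(t_j-t_l)+N^s\big(P_s(0)-2\hat P_s(0)\big)\sum_jw_j^2\\
+N^{1+s}\hat P_s(0)\int w^2+O(N^{s-1}).
\end{multline*}
Now $\sum w_j^2=N\int w^2+\ip{f,w}$. We have $|\ip{f,w}|\le CY^{1/2}+CN^{-1}$: use Cauchy--Schwarz for $|k|\le N/2$, and $|\hat f(k)|\le CN$ with the rapid decay of $\hat w$ for the other frequencies. Moreover $CN^sY^{1/2}\le\frac c2Y+C'N^{2s}$, and $N^{2s}\le N^{s-1}$. Put $X_s:=\sum_{j\ne l}P_{s,N}(t_j-t_l)$. By Lemma~\ref{lem:LP} we obtain
\begin{equation}\label{step2}
\tilde E(t)\ge E_N^0+c(X_s+Y)-CN^{s-1}.
\end{equation}

\emph{Step 3: comparison with $s=-1$.} We have $b_{-1}=1/(2\pi^2)$, and $\sum_{k\ne0}b_{-1}k^{-2}e^{2\pi ikr}=r^2-|r|+\frac16$ for $|r|\le1$. Put $r=t_j-t_l$ and sum over $j$ and $l$. Since the points are ordered, the result is a quadratic polynomial in $v$, and its linear part vanishes. This gives the familiar identity for one-dimensional jellium (see \cite{Lewin}):
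\begin{equation}\label{jellium}
\sum_{k\ne0}b_{-1}k^{-2}|\hat\nu(k)|^2=\tfrac16+2N\|v\|^2 .
\end{equation}
By Lemma~\ref{lem:LP} for $s=-1$, the left side also equals
\[
\tfrac16+X_{-1}+N^{-2}\sum_{k\ne0}h_{-1}(k/N)|\hat\nu(k)|^2 .
\]
That lemma also gives $X_{-1}\le CN^{-1-s}X_s$. Put $a(k):=\ip{k}^{-1}(1-|k|/N)_+^{3/2}$. It follows that
\[
N\|v\|^2\le CN^{-1-s}X_s+C\|a\hat\nu\|_{\ell^2}^2 .
\]

We have $a(k+l)\le C\ip{l}^2(a(k)+N^{-1}\ip{k}^{-1})$, and $\nu=f/w$ with $1/w$ smooth. Young's inequality gives
\[
\|a\hat\nu\|_{\ell^2}^2\le C\|a\hat f\|_{\ell^2}^2+CN^{-2}\|f\|_{H^{-1}}^2\le CN^{-1-s}Y+CN^{-2}(1+N\|v\|^2).
\]
Here we used $\ip{k}^{-1-s}\le N^{-1-s}$ for $|k|\le N$, the bound $\|f\|_{H^{-1}}\le C\|\nu\|_{H^{-1}}$, and \eqref{jellium}. For large $N$ the last term can be absorbed, and we get $X_s+Y\ge cN^{s+2}\|v\|^2-CN^{s-1}$. With \eqref{step2} this proves the lemma.
\end{proof}

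We now prove \eqref{convex}. By \eqref{lattice} and Lemma~\ref{lem:global}, an optimal configuration is within $CN^{-3/2}$ of $\ell:=\ell(\theta')$, where $\theta'$ is fixed by matching the sums of the coordinates. In the coordinate $t$ we have $y=\ell(\theta)+O(N^{-2})$ in the maximum norm, so $\theta-\theta'=O(N^{-2})$. Thus the whole segment is within $CN^{-3/2}$ of $\ell$ in the maximum norm.

The third derivatives of $\tilde K$ are $O(d^{-s-3})$, and $s+3>1$. Hence, for $\|t-\ell\|_\infty\le1/(4N)$,
\begin{equation}\label{third}
\big|D^2\tilde E(t)[v,v]-D^2\tilde E(\ell)[v,v]\big|\le CN^{s+3}\|t-\ell\|_\infty\|v\|^2 .
\end{equation}
Take $v$ with $\sum v_j=0$ and $\|v\|=\eps/N$, where $\eps\le\frac14$. By \eqref{third}, Lemma~\ref{lem:global} and \eqref{lattice},
\begin{align*}
D^2\tilde E(\ell)[v,v]&\ge\tilde E(\ell+v)+\tilde E(\ell-v)-2\tilde E(\ell)-C\eps^3N^s\\
&\ge(2c\eps^2-C\eps^3-C/N)N^s .
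\end{align*}
Fix $\eps$ small. By homogeneity, $D^2\tilde E(\ell)[v,v]\ge cN^{s+2}\|v\|^2$ whenever $\sum v_j=0$ and $N$ is large. By \eqref{third} the Hessian on the segment differs from this one by $O(N^{s+3/2})\|v\|^2$. Since $s+2=1-\beta$, this proves \eqref{convex} and completes the proof of Proposition~\ref{prop:stab}. \qed

\section{Proofs of Theorems \ref{thm:gen}, \ref{thm:exc} and \ref{thm:pts}}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:gen} and \ref{thm:exc}]
Fix $m$, and apply Proposition~\ref{prop:stab} to $\rho_N=\rho_N^{(M)}$ with $M\ge m$. Its hypotheses hold, since $\omega_N=N^{-2}$ for $s\le-1$. For every $s$, both $N^\beta$ and $\Lambda_NN^{-2}$ are bounded by a fixed power of $1/\omega_N$. So for $M$ large Lemma~\ref{lem:formal} gives $N^{2+\beta}\delta_N^2=O(\Lambda_N\omega_N^{m+1})$, and hence
\[
\cE_s(A,N)=\Lambda_N\Big(\sum_{|\alpha|\le m}c_\alpha\epsilon_N^\alpha+O(\omega_N^{m+1})\Big),
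\]
with $-N\log N$ added if $s=0$. This is the expansion in Theorem~\ref{thm:gen} and in Theorem~\ref{thm:exc}(c). For $s=0$, Lemma~\ref{lem:exp}(ii) shows that $c_{i,n}=0$ when $n\ge1$. For $s=1$ the terms with $n\ge1$ are absorbed by the remainder, and $c_{0,0}=2$.

It remains to compute the coefficients listed in Theorem~\ref{thm:gen}. By \eqref{kernel}, $p_1=2\zeta(s-2)g_1$ with
\[
g_1=(\varphi')^{-s}\Big(\frac{\kappa^2(\varphi')^2}{24}-\frac{\varphi'''}{6\varphi'}+\frac{(1+s)(\varphi'')^2}{8(\varphi')^2}\Big).
\]
After one integration by parts in $t$, \eqref{avg} becomes
\begin{multline*}
E(y(\rho,\theta))\sim N^2\ip{\cK\rho,\rho}+\frac{2\zeta(s)}sN^{1+s}\int\rho^{1+s}\\
+\frac{\zeta(s-2)}{12}N^{s-1}\int\big(\kappa^2\rho^{s-1}-(1+s)\rho^{s-3}(\rho')^2\big)+\cdots .
\end{multline*}
For $s<1$ the recursion gives $\rho_{0,n}=0$ for $n\ge1$, and $\rho_{1,0}=-(1+s)\zeta(s)\sigma/s$. For $s>1$ it gives $\rho_{1,0}=-(U-\int U)/((1+s)\zeta(s))$. In both cases the first variation of the leading functional vanishes at $\rho_0$ in all directions of mean zero. Substitution yields the stated values.
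\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pts}]
Keep $\rho_N=\rho_N^{(M)}$ and put $u:=x-y$, extended periodically in $j$. The $x_j$ are non-decreasing and $y_{j+1}-y_j\le C/N$, so $u_{j+1}\ge u_j-C/N$. Consequently
\[
N^{-1}\|u\|^2\ge c\min\big(\|u\|_\infty^2,\|u\|_\infty^3\big).
\]
By Proposition~\ref{prop:stab}, the left side is $O(\omega_N^{3m+3})$ when $M$ is large. Hence $\|u\|_\infty=O(\omega_N^{m+1})$. Since $\rho_N^{(M)}-\rho_N^{(m)}$ has mean zero and is $O(\omega_N^{m+1})$, the first assertion follows.

For the second, choose $\rho_N$ so that $N^{1/2+\beta}\delta_N=o(1/N)$. This is possible by Lemma~\ref{lem:formal} if $s\ne1$, and by Lemma~\ref{lem:s1} if $s=1$. Then $\|x-y\|_\infty=o(1/N)$, while $N\rho_0(y_j)(y_{j+1}-y_j)\to1$ uniformly.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:P}(a)}

For $s=0$ the density is a constant multiple of the modulus of the derivative of the conformal map from the exterior of $A$ onto the exterior of the disc. It is smooth and positive by the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{PomB}.

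Let $0<s<1$, and let $\mu$ be the equilibrium measure, viewed on $A\subset\R^2$. Its potential $W$ satisfies $W\le V_s$ throughout $\R^2$, and $W=V_s$ on $A$ outside a set of capacity zero \cite[Chapter II, \S1]{Landkof}. Such a set has length zero. Let $\rho$ be the smooth function of Lemma~\ref{lem:op}(d). Computing the mutual energy of $\mu$ and $\rho\,dx$ in two ways gives $\cK\rho=V_s$. So $\mu-\rho\,dx$ has energy zero, and $\mu=\rho\,dx$. In particular $\rho\ge0$, and $W=V_s$ everywhere on $A$.

Suppose that $\rho(x_0)=0$, and translate so that $z(x_0)=0$. Then $\rho(x)=O((x-x_0)^2)$, and $\int_{|a|\le r}|a|^{-s}d\mu(a)=O(r^{3-s})$. For $|a|>r$, the mean of $|a-\cdot|^{-s}$ over the circle of radius $r$ about $0$ is
\[
|a|^{-s}\sum_{n\ge0}\binom{-s/2}{n}^2\Big(\frac r{|a|}\Big)^{2n}\ge|a|^{-s}+\frac{s^2r^2}{4|a|^{s+2}} .
\]
The mean of $W$ over this circle is therefore at least $V_s+cr^2-Cr^{3-s}$. For small $r$ this exceeds $V_s$, a contradiction. \qed

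\section{Proof of Proposition \ref{prop:P}(b)}

We create a parity effect with two sets at constant mutual distance. For the disconnected union of two orthogonal circles, such an effect is noted in \cite[Remark 4.7]{BGHM}. Here we must also join the two sets by arcs that carry no optimal points. The assertion is invariant under scaling, so we do not normalize the length.

The function $\psi(r):=k_s(\sqrt r)$ is convex and strictly decreasing. In $\R^n\times\R^n$ let $T(a,b):=(b,a)$ and
\begin{gather*}
S_1:=\{(a,0):|a|=1,\ a_1\ge\tfrac14\},\qquad S_2:=TS_1,\\
D:=\{(a,b):|a|^2+|b|^2\le1,\ a_1+b_1\ge\tfrac14\}.
\end{gather*}
Every point of $S_1$ is at distance $\sqrt2$ from every point of $S_2$.

The points $(\frac14e_1+\frac{\sqrt{15}}4e_i,0)$, $2\le i\le n$, have squared mutual distances $15/8$. Through them choose congruent short circular arcs in $S_1$, of size independent of $n$, whose squared mutual distances are at least $29/16$. Normalized arclength on their union has energy at most $\psi(29/16)+O(1/n)$. Fix $n$ large and $\eps>0$ small, so that this energy is less than $\psi(7/4+2\eps)$.

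Let $J$ be the part of $D$ within distance $\eps$ of the segment from $(e_1,0)$ to $(0,e_1)$. Take a smooth simple arc in $S_1$ that contains the short arcs and has both ends near $(e_1,0)$. Join it to its image under $T$ by two arcs in $J$ that are interchanged by $T$. In general position this gives a smooth simple closed curve
\[
A=TA\subset S_1\cup S_2\cup J\subset D,\qquad\text{with }V_s<\psi(7/4+2\eps).
\]

The equilibrium measure $\mu$ of $A$ is $T$-invariant, so its barycentre has the form $(b,b)$ with $b_1\ge\frac18$. It follows that
\begin{equation}\label{shield}
\int|z-z'|^2d\mu(z')\le\tfrac74+2\eps\qquad(z\in J).
\end{equation}
By Jensen's inequality it also follows that $V_s\ge\psi(2-4|b|^2)>\psi(2)$.

Write $\cE(N):=\cE_s(A,N)$. Suppose that $\cE(N)=V_sN^2+G(N)+o(1)$, with $G$ a combination of the stated form. Then $G'(N)=o(N)$ and $G''(N)=o(1)$. Deleting a point $z_j$ from an optimal configuration shows that
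\[
2\sum_{l\ne j}k_s(|z_j-z_l|)\le\cE(N)-\cE(N-1)=2V_sN+o(N).
\]
If $z_j\in J$, then Jensen's inequality, weak convergence and \eqref{shield} bound the left side from below by $2N\psi(7/4+2\eps)-o(N)$. This is impossible for large $N$. So every optimal configuration is then a union $Z_1\cup Z_2$ with $Z_1\subset S_1$ and $Z_2\subset S_2$.

Let $N$ be odd. The integer $i:=\#Z_1-\#Z_2$ is odd, and $i=o(N)$ by weak convergence and the symmetry of $\mu$. The configurations $Z_1\cup TZ_1$ and $Z_2\cup TZ_2$ have $N+i$ and $N-i$ points. Their energies add up to $2\cE(N)+2\psi(2)i^2$. Hence
\[
(2V_s+o(1))\,i^2=\cE(N+i)+\cE(N-i)-2\cE(N)\le2\psi(2)\,i^2 .
\]
This contradicts $V_s>\psi(2)$. \qed

\begin{thebibliography}{99}

\bibitem{BGHM} C. Beltr\'an, C. Giannitsi, D. P. Hardin and R. W. Matzke, \emph{Asymptotics for Riesz and logarithmic energy on compact submanifolds}, arXiv:2612.00172.

\bibitem{Bor} S. V. Borodachov, \emph{Lower order terms of the discrete minimal Riesz energy on smooth closed curves}, Canad. J. Math. \textbf{64} (2012), 24--43.

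\bibitem{Book} S. V. Borodachov, D. P. Hardin and E. B. Saff, \emph{Discrete Energy on Rectifiable Sets}, Springer, 2019.

\bibitem{Br} J. S. Brauchart, \emph{Explicit formulas for the Riesz energy of the $N$th roots of unity}, arXiv:1105.5530.

\bibitem{BHS} J. S. Brauchart, D. P. Hardin and E. B. Saff, \emph{The Riesz energy of the $N$th roots of unity: an asymptotic expansion for large $N$}, Bull. Lond. Math. Soc. \textbf{41} (2009), 621--633.

\bibitem{CLV} E. Carneiro, F. Littmann and J. D. Vaaler, \emph{Gaussian subordination for the Beurling--Selberg extremal problem}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3493--3534.

\bibitem{CK} H. Cohn and A. Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{JV} K. Johansson and F. Viklund, \emph{Coulomb gas and the Grunsky operator on a Jordan domain with corners}, arXiv:2309.00308.

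\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{Lewin} M. Lewin, \emph{Coulomb and Riesz gases: the known and the unknown}, J. Math. Phys. \textbf{63} (2022), 061101.

\bibitem{MMRS} A. Mart\'inez-Finkelshtein, V. Maymeskul, E. A. Rakhmanov and E. B. Saff, \emph{Asymptotics for minimal discrete Riesz energy on curves in $\R^d$}, Canad. J. Math. \textbf{56} (2004), 529--552.

\bibitem{Navot} I. Navot, \emph{An extension of the Euler--Maclaurin summation formula to functions with a branch singularity}, J. Math. and Phys. \textbf{40} (1961), 271--276.

\bibitem{PS} M. Petrache and S. Serfaty, \emph{Next order asymptotics and renormalized energy for Riesz interactions}, J. Inst. Math. Jussieu \textbf{16} (2017), 501--569.

\bibitem{Pom} Ch. Pommerenke, \emph{\"Uber die Verteilung der Fekete-Punkte}, I and II, Math. Ann. \textbf{168} (1967), 111--127, and \textbf{179} (1969), 212--218.

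\bibitem{PomB} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\end{thebibliography}

\end{document}
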